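\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Gi}{\mathcal{G}}
\newcommand{\ibf}{\mathbf{i}}
\newcommand{\jbf}{\mathbf{j}}
\newcommand{\wurz}{\varnothing}
\newcommand{\di}{\,\mathrm{d}}

\title{A short proof of the phase transition\\ between endogeny and nonendogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
R\'ath, Swart and Sz\H{o}ke studied frozen percolation on the Marked Binary
Branching Tree with freezing allowed only at the times $1,\theta,\theta^2,\ldots$.
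They found an explicit $\theta^\ast\approx0.636$ such that the model is endogenous
precisely when $\theta\leq\theta^\ast$. We give a short, self-contained proof of
this theorem, including the critical case and the limiting model $\theta=1$. We
consider the error made in predicting, from the first $n$ generations, whether the
root burns in a given time interval. This error decreases with $n$, which turns its
one-step recursion into an integral inequality. Both halves of the theorem follow
by comparing the error with multiples of the distribution function of the burning
time.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

In frozen percolation, the edges of a graph open at independent random times,
except that an edge is blocked for good once it touches an infinite open cluster.
Aldous \cite{Ald00} constructed this process on the 3-regular tree and asked
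whether it is a function of the activation times. In the language of Aldous and
Bandyopadhyay \cite{AB05}, the question is whether a certain recursive tree process
is \emph{endogenous}. R\'ath, Swart and Terpai \cite{RST21} showed that it is not,
by way of a scale invariant version of the model on the Marked Binary Branching
Tree (MBBT). R\'ath, Swart and Sz\H{o}ke \cite{RSS21} then restricted freezing to
the times $1,\theta,\theta^2,\ldots$ and discovered that endogeny holds if and only
if $\theta\leq\theta^\ast$. The model of \cite{RST21} corresponds to $\theta=1$.

The proof in \cite{RSS21} studies the fixed points of a bivariate recursive
distributional equation. It first shows, using De Finetti's theorem and the convex
order, that only scale invariant fixed points matter. It then encodes scale
invariant laws by sequences, determines which sequences occur, and analyses a
one-parameter family of nonlinear recursions in order to exclude or to construct a
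nondiagonal fixed point. The case $\theta=1$ is taken from \cite{RST21}, where a
differential equation plays the role of the recursion.

The present paper proves the same theorem without any of these steps, from two
observations. First, the conditional variance given $n$ generations decreases with
$n$, so for every finite $n$ it is a supersolution of the fixed point equation. We
can therefore bound it from below directly, and need not construct a fixed point.
Second, when the equation is written for indicators of \emph{intervals}, its
nonlinear term has a sign and its transport term has an explicit positive inverse.
It then suffices to look at the supremum and the infimum of one ratio. The deepest
tool we use is martingale convergence.

Several ideas come from earlier work. Conditioning on $n$ generations and resampling
the rest goes back to \cite[Thm~11]{AB05}, and the one-step calculation in
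Lemma~\ref{L:rec} is a form of the bivariate calculations in \cite{RST21,RSS21}.
That the threshold is one of linear stability is visible in \cite{RSS21}, where it
is found by differentiating at the diagonal solution. General criteria of this type
were proved for finite state spaces by Warren \cite{War05} and, for tree automata,
by Johnson, Podder and Skerman \cite{JPS20}. They do not cover the present model,
whose state space is infinite. Comparing a second moment recursion with its
linearisation is also a familiar method in reconstruction on trees
\cite{BCMR06,Sly11}. None of these results is used below.

\subsection{Frozen percolation on the MBBT}

We use the discrete description of the model from \cite{RSS21}. The points of the
binary tree $\T$ are the finite words $\ibf$ over $\{1,2\}$. The root is the empty
word $\wurz$, and $|\ibf|$ is the length of $\ibf$. The points carry independent
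labels $\omega_\ibf=(\tau_\ibf,\kappa_\ibf)$, uniform on $[0,1]\times\{1,2\}$. A
\emph{legal path} is a sequence of points in which each $\ibf$ is followed by a
point $\ibf j$ with $j\leq\kappa_\ibf$. With $\N:=\{0,1,\ldots\}$, we put
\[
\Gi_n:=\sigma(\omega_\ibf:|\ibf|<n)\qquad(n\in\N\cup\{\infty\}).
\]

Fix $0<\theta\leq1$. The set of possible freezing times is
$\Xi:=\{\theta^k:k\in\N\}$ if $\theta<1$, and $\Xi:=(0,1]$ if $\theta=1$. Given a
random set $\F\subset\T$ of \emph{frozen} points, we call $\ibf$ \emph{open} at time
$t$ if $\ibf\notin\F$ and either $\kappa_\ibf=2$ or $\tau_\ibf\leq t$. It
\emph{percolates} at time $t$ if it is the first point of an infinite legal path
that is open at time $t$. The \emph{frozen percolation equation} reads
\begin{equation}\label{frozen}
\F=\big\{\ibf:\kappa_\ibf=1\text{ and $\ibf1$ percolates at some time in }
\Xi\cap(0,\tau_\ibf]\big\}.
\end{equation}
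The solutions considered in \cite{RSS21} are stationary, adapted, and respect the
tree structure. We need only the following part of these conditions, in which
$\Omega_\jbf:=(\omega_{\jbf\ibf})_{\ibf\in\T}$ and
$\F_\jbf:=\{\ibf:\jbf\ibf\in\F\}$.
\begin{itemize}
\item[(H)] For each $n\in\N$, the pairs $(\Omega_\jbf,\F_\jbf)$ with $|\jbf|=n$ are
independent copies of $(\Omega_\wurz,\F)$, and they are jointly independent of
$\Gi_n$.
\end{itemize}
Throughout, $\F$ is any solution of \eqref{frozen} that satisfies (H).

\subsection{Burning times}

The \emph{burning times} are
\[
Y_\ibf:=\inf\{t\in\Xi:\ibf\text{ percolates at time }t\}\qquad(\ibf\in\T),
\]
where $\inf\emptyset:=\infty$. We write $Y:=Y_\wurz$ and $F(t):=\P[Y\leq t]$. By
(H), the $Y_\ibf$ with $|\ibf|=n$ are i.i.d.\ copies of $Y$, independent of $\Gi_n$.
The following facts are known from \cite{RST21,RSS21}. We include a direct proof in
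Section~\ref{S:law}.

\begin{lemma}[Law of burning times]\label{L:law}
Almost surely, for all $\ibf\in\T$,
\begin{equation}\label{Yrec}
Y_\ibf=\begin{cases}
Y_{\ibf1}&\text{if }\kappa_\ibf=1,\ Y_{\ibf1}>\tau_\ibf,\\
\infty&\text{if }\kappa_\ibf=1,\ Y_{\ibf1}\leq\tau_\ibf,\\
Y_{\ibf1}\wedge Y_{\ibf2}&\text{if }\kappa_\ibf=2.
\end{cases}
\end{equation}
Moreover, $Y\in\Xi\cup\{\infty\}$ a.s.\ and
\begin{equation}\label{F}
F(t)=\frac{t}{1+\theta}\qquad(t\in\Xi).
\end{equation}
\end{lemma}

\subsection{Endogeny}

By Lemma~\ref{L:law}, $(\omega_\ibf,Y_\ibf)_{\ibf\in\T}$ is a recursive tree process
(RTP). It is called \emph{endogenous} if $Y$ is a.s.\ equal to a
$\Gi_\infty$-measurable random variable. The next lemma defines the threshold. We
will prove it in Subsection~\ref{S:crit}.

\begin{lemma}[The critical parameter]\label{L:crit}
The function
\[
g(\theta):=2(1+\theta)-\sum_{\ell=0}^\infty
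\frac{\theta^{2\ell}(1-\theta^2)}{2/(1+\theta)-\theta^\ell}\qquad(0<\theta<1)
\]
is continuous and strictly decreasing, and has a zero $\theta^\ast\in(\frac12,1)$.
\end{lemma}

Our aim is to prove the main result of \cite{RSS21}, which is Theorem~9 there.

\begin{theorem}[Endogeny]\label{T:main}
The RTP $(\omega_\ibf,Y_\ibf)_{\ibf\in\T}$ is endogenous if
$0<\theta\leq\theta^\ast$, and nonendogenous if $\theta^\ast<\theta\leq1$.
\end{theorem}

Section~\ref{S:var} contains the proof. It uses nothing about the model beyond
Lemma~\ref{L:law} and the independence stated just before that lemma.

\section{The law of the burning times}\label{S:law}

\begin{proof}[Proof of Lemma~\ref{L:law}]
By K\"onig's lemma, a point percolates if and only if it starts arbitrarily long
open legal paths. Hence the set of times at which it percolates is empty or of the
form $[t_0,1]$. So, for $t\in\Xi$, the point $\ibf$ percolates at time $t$ if and
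only if $Y_\ibf\leq t$. Since $Y_{\ibf1}\in\Xi\cup\{0,\infty\}$ and $\tau_\ibf>0$
a.s., equation \eqref{frozen} becomes
\begin{equation}\label{FY}
\F=\{\ibf:\kappa_\ibf=1,\ Y_{\ibf1}\leq\tau_\ibf\}.
\end{equation}
A frozen point never percolates. If $\kappa_\ibf=1$ and $\tau_\ibf<Y_{\ibf1}$, then
$\ibf$ and $\ibf1$ percolate at the same times in $\Xi$. If $\kappa_\ibf=2$, then
$\ibf$ percolates exactly when $\ibf1$ or $\ibf2$ does. This proves \eqref{Yrec}.

Conditioning on $\kappa_\wurz$ in \eqref{Yrec} gives
$2F(t)=\E[Y;Y\leq t]+1-(1-F(t))^2$, that is,
\begin{equation}\label{RDE}
F(t)^2=\E[Y;Y\leq t]\qquad(0\leq t\leq1).
\end{equation}
In particular $F(0)=0$, so $Y\in\Xi\cup\{\infty\}$ a.s.

We claim that $F(t)\geq t/2$ for $t\in\Xi$. Let $q_n$ be the probability that $Y>t$
and the root starts a legal path of $n$ points that is open at time $t$, with
$q_0:=1-F(t)$. By \eqref{Yrec} and \eqref{FY},
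\begin{equation}\label{q}
2q_{n+1}=tq_n+q_0^2-(q_0-q_n)^2=2q_n+q_n\big(t-2F(t)-q_n\big).
\end{equation}
Also $q_n\downarrow0$, since the root does not percolate at time $t$ when $Y>t$. If
$F(t)<t/2$, then \eqref{q} shows inductively that all $q_n$ are positive, and
$q_{n+1}\leq q_n$ then forces $q_n\geq t-2F(t)>0$ for all $n$. This contradiction
proves the claim.

If $\theta=1$, then \eqref{RDE} and the claim give
$F(t)^2=tF(t)-\int_0^tF(s)\di s\leq tF(t)-t^2/4$, so $F(t)=t/2$. If $\theta<1$, put
$f_k:=F(\theta^k)$. By \eqref{RDE}, $(f_k-f_{k+1})(f_k+f_{k+1}-\theta^k)=0$. As
$f_k\geq f_{k+1}$ and $f_k\geq\theta^k/2$, this means that
$f_k=f_{k+1}\vee(\theta^k-f_{k+1})$. The sequence $\theta^k/(1+\theta)$ obeys the
same recursion, whose right-hand side is 1-Lipschitz in $f_{k+1}$. Thus
$|f_k-\theta^k/(1+\theta)|$ is nondecreasing in $k$. It tends to zero, so it
vanishes.
\end{proof}

\begin{remark}[Existence]
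Theorem~\ref{T:main} takes $\F$ as given, but the same calculation shows that it
exists. The law in Lemma~\ref{L:law} satisfies \eqref{RDE}, so Kolmogorov's
extension theorem yields an RTP with this marginal that satisfies \eqref{Yrec}.
Define $\F$ by \eqref{FY}. If $Y_\ibf\leq t$, then repeatedly moving to a legal
offspring with the same value produces an infinite path that is open at time $t$.
Conversely, for $t\in\Xi$, \eqref{q} and $2F(t)\geq t$ give $q_n\to0$. Hence the
$Y_\ibf$ are a.s.\ the burning times of $\F$, and \eqref{frozen} and (H) hold.
\end{remark}

\section{The conditional variance}\label{S:var}

\subsection{Main lemmas}

In this subsection we state three lemmas and deduce Theorem~\ref{T:main} from them.
For $n\in\N\cup\{\infty\}$ and $0\leq s\leq t\leq1$, define
\[
V_n(s,t):=\E\Big[\big(1_{\{s<Y\leq t\}}-\P[s<Y\leq t\,|\,\Gi_n]\big)^2\Big],
\qquad d_n(t):=V_n(0,t).
\]
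Conditional expectations are orthogonal projections, so together with martingale
convergence we have
\begin{equation}\label{mono}
F(t)-F(s)\geq V_n(s,t)\downarrow V_\infty(s,t)\qquad(n\uparrow\infty).
\end{equation}
The RTP is endogenous if and only if $d_\infty\equiv0$. Both $d_n$ and $F$ vanish at
$0$ and are constant on each $[\theta^{k+1},\theta^k)$. An inequality between $d_n$
and a multiple of $F$ therefore holds on $[0,1]$ as soon as it holds on $\Xi$.

For $\delta\geq0$ and $t\in\Xi$, put
\begin{equation}\label{Lambda}
\Lambda_\delta:=\frac1{F(t)}\int_0^t
\frac{2\big(F(t)-F(s)\big)F(s)}{\big(2(1+\delta)F(t)-s\big)^2}\di s .
\end{equation}
This does not depend on $t$, because $F(tx)=tF(x)$ for $t\in\Xi$ and $x\in[0,1]$ by
Lemma~\ref{L:law}. Since $2F(t)\geq t$, monotone convergence gives
$\Lambda_\delta\uparrow\Lambda_0$ as $\delta\downarrow0$.

\begin{lemma}[Formula for $\Lambda_0$]\label{L:Lambda}
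If $\theta<1$, then $\Lambda_0=1-g(\theta)/(1+\theta)$. If $\theta=1$, then
$\Lambda_0=\infty$.
\end{lemma}

\begin{lemma}[Upper bound]\label{L:upper}
If $\theta<1$, then $d_\infty\leq2(\Lambda_0-1)^+F$ on $[0,1]$.
\end{lemma}

\begin{lemma}[Lower bound]\label{L:lower}
If $\delta>0$ and $\Lambda_\delta>1$, then $d_\infty\geq\delta F$ on $[0,1]$.
\end{lemma}

We will prove these lemmas in Subsections~\ref{S:crit}, \ref{S:upper} and
\ref{S:lower}, respectively.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemmas~\ref{L:crit} and \ref{L:Lambda}, $\Lambda_0\leq1$ if and only if
$\theta\leq\theta^\ast$. In that case $d_\infty\equiv0$ by Lemma~\ref{L:upper}.
Otherwise $\Lambda_\delta>1$ for some $\delta>0$, and $d_\infty(1)>0$ by
Lemma~\ref{L:lower}.
\end{proof}

\subsection{The recursion for the variance}\label{S:rec}

Let $n$ be finite. Replace $(Y_\ibf)_{|\ibf|=n}$ by an independent copy, run
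\eqref{Yrec} with the original labels, and call the resulting value at the root
$Y'$. We call $(Y,Y')$ the \emph{pair of depth $n$}. Given $\Gi_n$, its components
are i.i.d., so
\begin{equation}\label{pair}
V_n(s,t)=\P\big[Y\in(s,t],\ Y'\notin(s,t]\big],\qquad d_n(t)=\P[Y\leq t<Y'].
\end{equation}

\begin{lemma}[Integral inequality]\label{L:rec}
For $n\in\N\cup\{\infty\}$ and $0\leq s\leq t\leq1$,
\begin{equation}\label{key}
\big(2F(t)-s\big)V_n(s,t)-\int_s^tV_n(u,t)\di u
\ \geq\ 2\big(F(t)-F(s)\big)d_n(s)-N_n(s,t),
\end{equation}
with equality if $n=\infty$. Here $N_n$ is a function that satisfies
\begin{equation}\label{N}
0\leq N_n(s,t)\leq\big(d_n(s)+d_n(t)\big)V_n(s,t),\qquad N_n(0,t)=d_n(t)^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $n$ be finite and put $D:=\P[Y\leq s,\ Y'>t]$ for the pair of depth $n$. Then
$0\leq D\leq d_n(s)\wedge d_n(t)$, and by symmetry of the pair,
\begin{equation}\label{VD}
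V_n(s,t)=d_n(s)+d_n(t)-2D.
\end{equation}
We define
\begin{equation}\label{Ndef}
N_n(s,t):=d_n(s)^2+d_n(t)^2-2D^2.
\end{equation}
This is nonnegative, and equals $d_n(t)^2$ if $s=0$. The remaining part of
\eqref{N} follows from the identity
\[
\big(d_n(s)+d_n(t)\big)V_n(s,t)-N_n(s,t)=2\big(d_n(s)-D\big)\big(d_n(t)-D\big).
\]

Now let $(Y,Y')$ be the pair of depth $n+1$. It arises by applying \eqref{Yrec} to
two independent pairs $(Y_1,Y_1')$ and $(Y_2,Y_2')$ of depth $n$, with a common
independent label $(\tau,\kappa)$. We compute the probability in \eqref{pair} given
$\kappa$.

If $\kappa=1$, then $Y\in(s,t]$ if and only if $s\vee\tau<Y_1\leq t$, and likewise
for $Y'$. The conditional probability is therefore
\[
\int_0^tV_n(s\vee u,t)\di u=sV_n(s,t)+\int_s^tV_n(u,t)\di u.
\]
If $\kappa=2$, then the conditional probability of $\{Y\leq s,\ Y'>t\}$ is
\[
\P[Y_1'>t]^2-\P[Y_1>s,\ Y_1'>t]^2=(1-F(t))^2-(1-F(t)-D)^2=2(1-F(t))D-D^2.
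\]
We apply this to $(s,s)$, $(t,t)$ and $(s,t)$ and combine the results as in
\eqref{VD}. The conditional probability of the event in \eqref{pair} is then
\[
2(1-F(t))V_n(s,t)+2\big(F(t)-F(s)\big)d_n(s)-N_n(s,t).
\]
The two conditional probabilities add up to $2V_{n+1}(s,t)$. Rearranging, we find
that the left-hand side of \eqref{key} minus its right-hand side equals
\[
2\big(V_n(s,t)-V_{n+1}(s,t)\big).
\]
By \eqref{mono}, this is nonnegative and tends to zero. By \eqref{VD} and
\eqref{Ndef}, $N_n$ converges to a limit $N_\infty$, and the case $n=\infty$ follows
by bounded convergence.
\end{proof}

The left-hand side of \eqref{key} can be inverted with positive weights.

\begin{lemma}[Inversion]\label{L:inv}
Let $0<t<c$, let $v:[0,t]\to\R$ be bounded and measurable, and put
$r(s):=(c-s)v(s)-\int_s^tv(u)\di u$. Then
\[
v(0)=\frac{r(0)}c+\int_0^t\frac{r(s)}{(c-s)^2}\di s.
\]
\end{lemma}

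\begin{proof}
The function $w(s):=(c-s)^{-1}\int_s^tv(u)\di u$ is absolutely continuous, with
$w(t)=0$ and $w'(s)=-r(s)/(c-s)^2$ a.e. So the integral equals
$w(0)=v(0)-r(0)/c$.
\end{proof}

\subsection{\texorpdfstring{The value of $\theta^\ast$}{The value of theta*}}\label{S:crit}

\begin{proof}[Proof of Lemma~\ref{L:crit}]
We follow \cite{RSS21}. Cancelling a factor $1-\theta$ in each term gives
\[
g(\theta)=1-\theta^2-\sum_{\ell=1}^\infty
\frac{(1+\theta)^2\theta^\ell}{1+2(\theta^{-1}+\cdots+\theta^{-\ell})}.
\]
The summands are continuous, increasing in $\theta$, and at most $4\theta^\ell$.
Hence $g$ is continuous and strictly decreasing. At $\theta=\frac12$ all
denominators are at least $5$, so $g(\frac12)\geq\frac34-\frac9{20}>0$. As
$\theta\uparrow1$, the first summand tends to $\frac43$, so $g$ becomes negative.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:Lambda}]
Take $t=1$ in \eqref{Lambda}. If $\theta=1$, then
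$\Lambda_0=\int_0^1s(1-s)^{-1}\di s=\infty$. If $\theta<1$, put $c:=2/(1+\theta)$
and $u_\ell:=\theta^\ell-\theta^{2\ell}$. As $F=\theta^{\ell+1}F(1)$ on
$[\theta^{\ell+1},\theta^\ell)$ and $u_0=0$,
\[
\Lambda_0=\sum_{\ell=0}^\infty cu_{\ell+1}
\Big(\frac1{c-\theta^\ell}-\frac1{c-\theta^{\ell+1}}\Big)
=\sum_{\ell=0}^\infty\frac{c(u_{\ell+1}-u_\ell)}{c-\theta^\ell}.
\]
Since
$c(u_{\ell+1}-u_\ell)=(1-\theta)\big(\theta^{2\ell}-\theta^\ell(c-\theta^\ell)\big)$,
we obtain
\[
\Lambda_0=(1-\theta)\sum_{\ell=0}^\infty\frac{\theta^{2\ell}}{c-\theta^\ell}-1
=1-\frac{g(\theta)}{1+\theta}.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{The $\theta\leq\theta^\ast$ case}{The endogenous case}}\label{S:upper}

\begin{proof}[Proof of Lemma~\ref{L:upper}]
Write $d:=d_\infty$ and let $b:=\sup_{t\in\Xi}d(t)/F(t)$, which is at most $1$ by
\eqref{mono}. Fix $t\in\Xi$. We apply Lemma~\ref{L:inv} with
$v:=V_\infty(\,\cdot\,,t)$ and $c:=2F(t)$, which exceeds $t$ because $\theta<1$. By
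\eqref{N} and the equality in \eqref{key},
\[
r(0)=-d(t)^2\qquad\text{and}\qquad r(s)\leq2b\big(F(t)-F(s)\big)F(s)
\quad(0\leq s\leq t).
\]
In view of \eqref{Lambda}, it follows that
\[
d(t)\leq-\frac{d(t)^2}{2F(t)}+b\Lambda_0F(t).
\]
Dividing by $F(t)$ and letting $d(t)/F(t)$ approach $b$, we get
$b+b^2/2\leq b\Lambda_0$. So either $b=0$ or $b\leq2(\Lambda_0-1)$.
\end{proof}

\subsection{\texorpdfstring{The $\theta>\theta^\ast$ case}{The nonendogenous case}}\label{S:lower}

\begin{proof}[Proof of Lemma~\ref{L:lower}]
Fix a finite $n$, write $d:=d_n$, and let $a:=\inf_{t\in\Xi}d(t)/F(t)$. By
\eqref{mono}, it suffices to show that $a\geq\delta$.

First, $a>0$. Indeed, with probability $(1-F(1))^{2^n}$, and independently of $Y$,
all $2^n$ resampled values in the pair of depth $n$ are infinite, in which case
$Y'=\infty$. So \eqref{pair} gives $a\geq(1-F(1))^{2^n}>0$.

Next, consider any $t\in\Xi$ with $d(t)\leq\delta F(t)$, and put
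$v:=V_n(\,\cdot\,,t)$. By \eqref{N} and the bound $v(s)\leq F(t)-F(s)$,
\begin{align*}
N_n(s,t)&\leq2d(t)v(s)+\big(d(s)-d(t)\big)v(s)\\
&\leq2\delta F(t)v(s)+2\big(F(t)-F(s)\big)\big(d(s)-d(t)\big)^+.
\end{align*}
We insert this into \eqref{key} and set $c:=2(1+\delta)F(t)>t$. For
$0\leq s\leq t$, this yields
\begin{align*}
(c-s)v(s)-\int_s^tv(u)\di u
&\geq2\big(F(t)-F(s)\big)\big(d(s)\wedge d(t)\big)\\
&\geq2a\big(F(t)-F(s)\big)F(s).
\end{align*}
Lemma~\ref{L:inv} and \eqref{Lambda} now give $d(t)\geq a\Lambda_\delta F(t)$.

Thus every $t\in\Xi$ satisfies $d(t)/F(t)\geq\delta\wedge(a\Lambda_\delta)$, whence
$a\geq\delta\wedge(a\Lambda_\delta)$. Since $a>0$ and $\Lambda_\delta>1$, we have
$a\Lambda_\delta>a$, and so $a\geq\delta$.
\end{proof}

\begin{remark}[Size of the variance]
For $\theta<1$, comparing denominators in \eqref{Lambda} shows that
$\Lambda_\delta\geq\big(1+\frac{2\delta}{1-\theta}\big)^{-2}\Lambda_0$.
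Lemmas~\ref{L:upper} and \ref{L:lower} therefore give
\[
\frac{1-\theta}2\big(\sqrt{\Lambda_0}-1\big)\leq\frac{d_\infty(t)}{F(t)}
\leq2(\Lambda_0-1)\qquad(\theta^\ast<\theta<1,\ 0<t\leq1).
\]
In particular, the transition is continuous: as $\theta\downarrow\theta^\ast$, the
variance $d_\infty(1)$ vanishes at the same order as $|g(\theta)|$.
\end{remark}

\begin{thebibliography}{BCMR06}

\bibitem[AB05]{AB05}
D.J.~Aldous and A.~Bandyopadhyay.
A survey of max-type recursive distributional equations.
\emph{Ann.\ Appl.\ Probab.}~15(2) (2005), 1047--1110.

\bibitem[Ald00]{Ald00}
D.J.~Aldous.
The percolation process on a tree where infinite clusters are frozen.
\emph{Math.\ Proc.\ Cambridge Philos.\ Soc.}~128 (2000), 465--477.

\bibitem[BCMR06]{BCMR06}
C.~Borgs, J.~Chayes, E.~Mossel, and S.~Roch.
The Kesten--Stigum reconstruction bound is tight for roughly symmetric binary
channels. \emph{Proc.\ 47th IEEE FOCS} (2006). arXiv:math/0604366.

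\bibitem[JPS20]{JPS20}
T.~Johnson, M.~Podder, and F.~Skerman.
Random tree recursions: which fixed points correspond to tangible sets of trees?
\emph{Random Structures Algorithms}~56 (2020). arXiv:1808.03019.

\bibitem[RSS21]{RSS21}
B.~R\'ath, J.M.~Swart, and M.~Sz\H{o}ke.
A phase transition between endogeny and nonendogeny.
arXiv:2103.14408 (2021).

\bibitem[RST21]{RST21}
B.~R\'ath, J.M.~Swart, and T.~Terpai.
Frozen percolation on the binary tree is nonendogenous.
\emph{Ann.\ Probab.}~49(5) (2021), 2272--2316.

\bibitem[Sly11]{Sly11}
A.~Sly.
Reconstruction for the Potts model.
\emph{Ann.\ Probab.}~39(4) (2011), 1365--1406.

\bibitem[War05]{War05}
J.~Warren.
Dynamics and endogeny for recursive processes on trees.
arXiv:math/0506038 (2005).

\end{thebibliography}
\end{document}
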